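# O-minimal topology without a field: a cubulation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every definable set in an o-minimal expansion of an ordered group is definably homeomorphic to a union of open faces of a box. This takes the place of the triangulation theorem, which fails in the absence of a field. We deduce that definable sets have finite good coverings, that definable families are trivial up to the choice of finitely many lengths, and that the small members of a definable decreasing family of definably compact sets retract by deformation onto its intersection.

## 1. Introduction

Van den Dries [Dries98] proved that definable sets in an o-minimal expansion of a field can be triangulated, and much of o-minimal algebraic topology rests on this theorem. For expansions of ordered groups it is false, already in ordered vector spaces (see [Eleft18, §1]), and its consequences have had to be recovered one at a time. The homotopy axiom for sheaf cohomology was established in [EdmJP06]. Berarducci and Fornasiero [BerF07] proved finiteness and invariance of the cohomology of definably compact sets, and Edmundo and Prelli [EdmP15] treated cohomology with compact supports. The obstacle, as explained in [BerF07], is that cell decomposition does not tell us how a cell is attached to its boundary. Thus a definable set was not known to be any kind of definable CW-complex. The structure theorems of [Edm00, Eleft12] likewise describe the pieces of a set, but not how they fit together.

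We show that the triangulation theorem survives if simplices are replaced by boxes. Let $M$ be any o-minimal expansion of an ordered group. Then *every definable set is definably homeomorphic to a union of open faces of a box $[0,a_1]\times\dots\times[0,a_N]$, in such a way that finitely many given definable subsets also become unions of faces* (Theorem 6.3). Infinite sides are needed only for unbounded sets. A definably compact set becomes a finite regular complex whose closed cells are boxes. So the definable homeomorphism type of a set is determined by a finite combinatorial datum and finitely many lengths, and it is always realized in the pure ordered group $(M,<,+)$.

Several open questions follow from this. We obtain finite good coverings (Theorem 7.1), answering [BerF07, Question 7.3]. The same theorem proves the conjecture of Edmundo, Eleftheriou and Prelli [EdmEP14] that every definable set is a finite union of relatively open, definably simply connected subsets. Eleftheriou [Eleft18] had proved this for ordered vector spaces, leaving the semi-bounded case open. We also obtain a substitute for the trivialization theorem (Theorem 8.1). With it we answer the other two questions of [BerF07], on decreasing families (Theorem 8.2).

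The proof follows the classical induction of [Dries98, Ch. 8]: project in a good direction, straighten the base, and interpolate along the fibres. Multiplication enters that argument in the choice of the direction and in the interpolation. We find a good direction with integer coordinates by considering arithmetic progressions (§4). Interpolation is the more serious problem, because two bounded intervals need not be in definable bijection. The lengths of the fibres must therefore be preserved up to a definable change of scale. The main new tool is a Łojasiewicz inequality (Theorem 3.4), which shows that these lengths are controlled by finitely many definable subsets of the base. The induction can then straighten those subsets as well.

We refer to [Dries98] for the basic theory. References to [BerF07] use the numbering of the May 2007 version. The facts on fans that we need are in the appendix.

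## 2. Preliminaries

Throughout, $M=(M,<,+,\dots)$ is an o-minimal expansion of an ordered group. In particular it is a $\mathbb Q$-vector space. "Definable" allows parameters. We use monotonicity, cell decomposition, dimension and definable choice freely. **Definably compact** means closed and bounded. Homotopies are definable and continuous, with parameter in a closed bounded interval.

We write $|x|=\max_i|x_i|$, and $\operatorname{dist}(x,Z)$ for the corresponding distance from a set. The distance is attained if $Z$ is definable, closed and non-empty. As usual, $\Gamma(f)$ is the graph of $f$, and $(f,g)_B=\{(x,y): x\in B,\ f(x)<y<g(x)\}$.

A set or map is **semilinear** if it is definable in $(M,<,+)$. Note that only rational coefficients are allowed. By quantifier elimination, every semilinear set is a finite union of **open polyhedra**. By this we mean non-empty sets defined by finitely many equations $q\cdot x=b$ and strict inequalities $q\cdot x<b$, with $q\in\mathbb Q^n$ and $b\in M$.

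**Lemma 2.1.** *An open polyhedron $P\subset M^n$ is a cell, and there is a continuous semilinear retraction of $M^n$ onto its closure.*

*Proof.* We use induction on $n$. If one of the equations involves the last variable, then $P$ is the graph of an affine function $u=v$ over an open polyhedron $P'\subset M^{n-1}$. Otherwise $P=(u,v)_{P'}$, where $u$ is a maximum and $v$ a minimum of finitely many affine functions (possibly $u=-\infty$ or $v=+\infty$). Here $P'$ is the open polyhedron defined by $u<v$ and by the conditions not involving the last variable.

In both cases $P$ is a cell with closure $\{(x,y):x\in\overline{P'},\ u(x)\le y\le v(x)\}$. If $r$ is a retraction onto $\overline{P'}$, take
$$(x,y)\mapsto\big(rx,\ \max\{u(rx),\min\{y,v(rx)\}\}\big).\qquad\square$$

A **pole** is a definable bijection between a bounded and an unbounded interval. Structures without poles are also called **semi-bounded**. The next two lemmas are well known (cf. [Edm00]).

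**Lemma 2.2.** *Suppose that $M$ has no poles.*

1. *A bounded definable map $(c,\infty)\to M^n$ is eventually constant.*
2. *A definable map with bounded domain is bounded. In particular every definable curve $(0,c)\to M^n$ has a limit at $0$.*

*Proof.* Point 1 follows from monotonicity. If $f$ has bounded domain and is unbounded, choose $x(s)$ with $|f(x(s))|\ge s$. This contradicts point 1. $\square$

**Lemma 2.3.**

1. *If $M$ has a pole, it is definably homeomorphic to a bounded interval.*
2. *If $X_1,\dots,X_k$ are bounded definable sets, the reduct $M_0=(M,<,+,X_1,\dots,X_k)$ has no poles.*

*Proof.* By monotonicity, a pole yields a definable increasing homeomorphism $f\colon[0,\infty)\to[0,c)$. Its odd extension proves point 1.

For point 2, suppose that such an $f$ is definable in $M_0$. Take $N\succ M_0$ containing an element larger than $M$, and write $N=V\oplus W$ as a $\mathbb Q$-vector space, where $V$ is the convex hull of $M$. The map $v+w\mapsto v+2w$ preserves order and addition, and it fixes $V$ pointwise. Since the $X_i$ are bounded, it is an automorphism of $N$ over $M$. For $0<w\in W$ we have $f(w)\in V$, and hence $f(2w)=f(w)$, a contradiction. $\square$

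## 3. A Łojasiewicz inequality

In this section $M$ has no poles.

**Definition 3.1.** A **gauge** is a definable increasing homeomorphism of $M^{\ge0}$. For non-negative functions $d,e$ on the same set, we write $d\preceq e$ if $d\le\beta\circ e$ for some gauge $\beta$. We write $d\asymp e$ if $d\preceq e$ and $e\preceq d$.

Gauges are closed under sums, compositions and inverses. So $\asymp$ is an equivalence relation, and equivalent functions have the same zeros.

Over a field, a continuous definable function $d\ge0$ on a definably compact set is equivalent to the distance from its zero set, if this is non-empty [DriesM96]. In our setting the zero set is not enough, as the function $\min\{|x|,\varepsilon\}$ shows. We shall see that finitely many sublevel sets are enough.

**Lemma 3.2.** *For every continuous definable $f\colon M^n\to M^m$ there is a gauge $\beta$ with $|f(x)-f(y)|\le\beta(|x-y|)$ for all $x,y$.*

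*Proof.* We may assume $m=1$. Let $\omega(t)=\sup\{|f(x)-f(y)|:|x-y|\le t\}$.

Suppose that $\omega(t)=\infty$. Closed balls are definably connected, so for $0<r\le s$ we can definably choose $x(s)$ and $z(r,s)$ with
$$|z(r,s)|\le t,\qquad |f(x(s)+z(r,s))-f(x(s))|=r.$$
For fixed $r$, Lemma 2.2 shows that $z(r,s)$ takes a constant value $z(r)$ for large $s$. The map $r\mapsto z(r)$ is definable, bounded and injective, contradicting the same lemma. So $\omega$ is finite.

Suppose that $\omega(t)>\varepsilon>0$ for all $t>0$. Choose $x(t),y(t)$ at distance at most $t$ with $|f(x(t))-f(y(t))|>\varepsilon$. These curves have a common limit at $0$, contradicting the continuity of $f$. So $\omega(t)\to0$ as $t\to 0$.

Finally $\omega$ is non-decreasing and subadditive, hence continuous. Take $\beta(t)=t+\omega(t)$. $\square$

**Fact 3.3** ([BerF07, Lemma 10.4]). *A definable function takes only finitely many values on the set of its (not necessarily strict) local minima.*

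**Theorem 3.4.** *Let $d\colon M^n\to M^{\ge0}$ be continuous and definable. Let $a_0<\dots<a_k$ be its values at local minima, and let $Z_j=\{x:d(x)\le a_j\}$. Then*
$$d(x)\ \asymp\ \min_j\big(a_j+\operatorname{dist}(x,Z_j)\big).$$

*Proof.* First note that $d$ attains its infimum: choose $x(t)$ with $d(x(t))<\inf d+t$ and take the limit at $0$. Thus $a_0=\min d$. Put $a_{k+1}=\infty$, and call the right-hand side $e(x)$.

If $\beta$ is given by Lemma 3.2, then $d(x)\le a_j+\beta(\operatorname{dist}(x,Z_j))$ for every $j$. Hence $d\le e+\beta\circ e$.

For the converse, fix $j$ and write $R(x)=\operatorname{dist}(x,Z_j)$. For $a_j\le t<a_{j+1}$ let
$$\rho(t)=\sup\{R(x):d(x)\le t\}.$$
This function is non-decreasing, and $\rho(a_j)=0$.

**Claim 1.** *$\rho$ is finite.*

Suppose that $\rho(t)=\infty$, and choose $x(s)$ with $d(x(s))\le t$ and $R(x(s))>s$. For $0<r\le s$, let $m(r,s)$ be the minimum of $d$ on the closed ball of radius $r$ about $x(s)$. Then $a_j<m(r,s)\le t$, so $m(r,s)$ is not the value of $d$ at a local minimum. It follows that $m(r',s)<m(r,s)$ whenever $r<r'\le s$. Otherwise a point where the smaller ball attains its minimum would be a local minimum of $d$.

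For fixed $r$, the function $m(r,s)$ takes a constant value $m(r)$ for large $s$. Then $m$ is definable, bounded and strictly decreasing on $(0,\infty)$, contradicting Lemma 2.2.

**Claim 2.** *$\rho$ is continuous.*

For small $u>0$ choose $x(u)$ with $d(x(u))\le t+u$ and $R(x(u))\ge\rho(t+u)-u$. Its limit $x$ at $0$ satisfies $d(x)\le t$ and $R(x)\ge\rho(t^+)$. So $\rho(t)=\rho(t^+)$.

If $t>a_j$, a point with $d(x)=t$ is not a local minimum, so it lies in the closure of $\{d<t\}$. Since $R$ is continuous, $\rho(t)=\rho(t^-)$. The claim is proved.

Extend $\rho$ by zero on $[0,a_j]$. If $a_{j+1}$ is finite, then $\rho$ has a finite limit there by Lemma 2.2, and we extend it by this constant on $[a_{j+1},\infty)$. Then $\gamma_j(t)=t+\rho(t)$ is a gauge. Whenever $a_j\le d(x)<a_{j+1}$ we have
$$e(x)\le a_j+R(x)\le\gamma_j(d(x)).$$
Therefore $e\le(\gamma_0+\dots+\gamma_k)\circ d$. $\square$

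The relation $\asymp$ is what is needed to interpolate without multiplying.

**Lemma 3.5.** *Let $d,e\colon M^n\to M^{\ge0}$ be continuous and definable, with $d\asymp e$. There is a definable homeomorphism*
$$\{(x,y):0\le y\le d(x)\}\to\{(x,z):0\le z\le e(x)\},\qquad(x,y)\mapsto(x,\varphi(x,y)),$$
*which is increasing on each fibre.*

*Proof.* Take a gauge $\beta$ with $e\le\beta\circ d$ and $d\le\beta\circ e$, and set
$$\varphi(x,y)=\max\{\beta^{-1}(y),\ e(x)-\beta(d(x)-y)\}.$$
This function is continuous and strictly increasing in $y$. Moreover $\varphi(x,0)=0$ and $\varphi(x,d(x))=e(x)$. Its inverse on the fibre is $z\mapsto\min\{\beta(z),\ d(x)-\beta^{-1}(e(x)-z)\}$, which is continuous in $(x,z)$. $\square$

## 4. Good directions

Let $M$ again be any o-minimal expansion of an ordered group. The directions available to us are the rational ones. They do not form a definable set, so we cannot count dimensions in the space of directions. We replace segments by arithmetic progressions, whose differences do form a definable set. This device is borrowed from work on the Kakeya problem (cf. [KatzT99]).

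**Fact 4.1** ([LovP93], [PetS98, Thm. 1.2]; see [EdmEP14, §1] for this formulation). *$M$ is elementarily equivalent to a structure of one of the following kinds:*

1. *a reduct of an ordered vector space over an ordered division ring, with the same order and addition;*
2. *a structure which defines, on some open interval, a real closed field with the induced order.*

**Lemma 4.2.** *Let $U\subset M^n$ be definable, open and non-empty, and let $A\colon U\to M^n$ be definable. For some $j\in\{0,\dots,n\}$ the image of $w\mapsto A(w)+jw$ has dimension $n$.*

*Proof.* The assertion, taken for all definable $A$, is a property of the theory of $M$. So we may assume that $M$ is of one of the two kinds in Fact 4.1.

We use the following observation. If $L$ is an $n\times n$ matrix over a division ring $D$ of characteristic zero, then $L+jI$ is invertible for some $j\in\{0,\dots,n\}$. Indeed the integers are central, so eigenvectors for distinct integer eigenvalues are independent in the right vector space $D^n$.

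In case 1, we have $A(w)=Lw+c$ on some non-empty open set [Dries98, Ch. 1, §7]. If $L+jI$ is invertible, then $A(w)+jw$ is injective on that set, and we are done.

In case 2 we may assume that $M$ is $\omega_1$-saturated. Let the field be defined on the interval $J$, over a finite set $C$. Differentiability will refer to this field. A definable map between open subsets of powers of $J$ is $C^1$ near every point which is generic over $C$ and the parameters of the map [Dries98, Ch. 7].

We first make addition differentiable, by a standard argument (cf. [Pillay88]). Choose $(a,b,c)$ generic over $C$ such that $a$, $a+b$, $a+c$ and $a+b+c$ lie in $J$. The identity
$$x+y-a=\big((x+b)+(y+c)-a\big)-(b+c)$$
expresses $x+y-a$, near $(a,a)$, as a composition of maps each evaluated at a generic point. So it is $C^1$ near $(a,a)$. After transporting the field by $x\mapsto x-a$, we have $0\in J$ and $+$ is $C^1$ near $(0,0)$. Since $x+0=0+x=x$, both partial derivatives of $+$ at $(0,0)$ equal the unit of the field.

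Replacing $A(w)$ by $A(u+w)-A(u)$, for $u\in U$, does not affect the conclusion. Doing this at a point of continuity, we may assume that $A(0)=0$ and that $A$ is continuous near $0$. Then $A$ is $C^1$ near points $u$ arbitrarily close to $0$. Doing it again at such a $u$, we may assume that $A$ is $C^1$ near $0$, because $+$ is $C^1$ near $(0,0)$.

Let $L$ be the Jacobian matrix of $A$ at $0$. By the chain rule, that of $A(w)+jw$ is $L+jI$. Choose $j$ making it invertible and apply the inverse function theorem. $\square$

**Lemma 4.3.** *Let $F\subset M^n$ be definable, with $n\ge1$ and $\dim F<n$. There is a non-zero $v\in\mathbb Z^n$ such that $\{t\in M:x+tv\in F\}$ is finite for every $x\in M^n$.*

*Proof.* Let
$$D=\{w\in M^n:\ \exists x\ (x,\ x+w,\ \dots,\ x+nw\in F)\}.$$
If $D$ had interior, definable choice would give a map $A$ on an open set with $A(w)+jw\in F$ for $j=0,\dots,n$. This contradicts Lemma 4.2, so $\dim D<n$.

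It follows that there is an integer $N$ such that $D$ contains no product of $n$ sets of cardinality $N$. We see this by induction on $n$, the case $n=1$ being clear. The finite fibres of $D$ over $M^{n-1}$ have bounded size. So the projection of a large product contained in $D$ lies in the set over which the fibres are infinite. That set has dimension less than $n-1$.

If the conclusion fails for $v$, then $F$ contains a segment with direction $v$, and so $tv\in D$ for all small $t>0$. If it failed for all $v\in\{1,\dots,N\}^n$, then $D$ would contain $\{t,2t,\dots,Nt\}^n$ for small $t>0$. This is impossible. $\square$

## 5. Reduction to semilinear sets

**Theorem 5.1.** *Let $X_1,\dots,X_k\subset M^n$ be definable. Suppose that $M$ has no poles, or that the $X_i$ are bounded. Then there is a definable homeomorphism $h\colon M^n\to M^n$ such that every $h(X_i)$ is semilinear.*

By Lemma 2.3(2) it suffices to treat the case without poles, which we assume in the rest of the section. We argue by induction on $n$, the case $n=0$ being trivial. In the next two lemmas the theorem is assumed to hold in $M^n$.

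**Lemma 5.2.** *Let $d_1,\dots,d_p\colon M^n\to M^{\ge0}$ be continuous and definable, and let finitely many definable subsets of $M^n$ be given. There is a definable homeomorphism $h$ of $M^n$ which makes these sets semilinear, and such that $d_i\asymp e_i\circ h$ for some continuous semilinear functions $e_i\ge 0$.*

*Proof.* Let $a_{ij}$ and $Z_{ij}$ be associated with $d_i$ by Theorem 3.4. Choose $h$ which makes the given sets and all the $Z_{ij}$ semilinear. The function
$$e_i(y)=\min_j\big(a_{ij}+\operatorname{dist}(y,h(Z_{ij}))\big)$$
is continuous and semilinear. Lemma 3.2, applied to $h$ and $h^{-1}$, gives
$$\operatorname{dist}(x,Z_{ij})\asymp\operatorname{dist}(h(x),h(Z_{ij})).$$
Now $u\le\beta(u')$ implies $a+u\le(\mathrm{id}+\beta)(a+u')$ for $a\ge0$. Therefore $e_i(h(x))\asymp\min_j(a_{ij}+\operatorname{dist}(x,Z_{ij}))\asymp d_i(x)$. $\square$

**Lemma 5.3.** *Let $F\subset M^{n+1}$ be closed and definable, with finite fibres over $M^n$. Then $F$ is covered by the graphs of finitely many continuous definable functions $M^n\to M$.*

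*Proof.* By cell decomposition, $F$ is a finite union of graphs of continuous functions on cells of $M^n$. The statement is invariant under definable homeomorphisms of $M^n$. So we may assume that the domains are semilinear and then, subdividing, that they are open polyhedra. Let $f\colon P\to M$ be one of these functions.

Fix $p\in\overline P$. For $\varepsilon>0$, the set $P_\varepsilon=\{x\in P:|x-p|<\varepsilon\}$ is an open polyhedron, hence definably connected. By Lemma 2.2, $f(P_\varepsilon)$ is a bounded interval or a point. Any $y$ strictly between the lower and upper limits of $f$ at $p$ belongs to every $f(P_\varepsilon)$. Since $F$ is closed, $(p,y)\in F$. The fibre of $F$ over $p$ is finite, so the two limits coincide.

Thus $f$ extends continuously to $\overline P$. Composing with the retraction of Lemma 2.1 extends it to $M^n$. $\square$

*Proof of Theorem 5.1.* Let $X_1,\dots,X_k\subset M^{n+1}$, and let $F$ be the union of their topological boundaries. Then $F$ is closed and $\dim F\le n$. By Lemma 4.3, after a change of coordinates in $\mathrm{GL}_{n+1}(\mathbb Q)$, the fibres of $F$ over $M^n$ are finite. By Lemma 5.3, $F$ is covered by the graphs of continuous definable functions $f_1,\dots,f_p\colon M^n\to M$, with $p\ge1$. Rearranging their values in increasing order, we may assume $f_1\le\dots\le f_p$. Put $f_0=-\infty$ and $f_{p+1}=+\infty$.

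A vertical interval which misses $F$ is either contained in $X_i$ or disjoint from it. Hence there are definable sets $A_{ij},B_{ij}\subset M^n$ with
$$X_i=\bigcup_{j=1}^{p}\Gamma(f_j|A_{ij})\ \cup\ \bigcup_{j=0}^{p}(f_j,f_{j+1})_{B_{ij}}.$$
Apply Lemma 5.2 to these sets and to the functions $d_j=f_{j+1}-f_j$, for $1\le j<p$. We obtain a homeomorphism $h$ of $M^n$ and continuous semilinear functions $e_j\ge0$ with $d_j\asymp e_j\circ h$. Let $\varphi_j$ be given by Lemma 3.5 for $d_j$ and $e_j\circ h$. Set $g_1=0$ and $g_{j+1}=g_j+e_j$, and define
$$\Phi(x,y)=\begin{cases}y-f_1(x)&\text{if } y\le f_1(x),\\ g_j(hx)+\varphi_j(x,\,y-f_j(x))&\text{if } f_j(x)\le y\le f_{j+1}(x),\ 1\le j<p,\\ g_p(hx)+y-f_p(x)&\text{if } y\ge f_p(x).\end{cases}$$
The formulas agree where they overlap, since $d_j$ and $e_j\circ h$ have the same zeros. The map $H(x,y)=(hx,\Phi(x,y))$ is a definable bijection of $M^{n+1}$. Both $H$ and its inverse are continuous on each member of a finite closed covering, so $H$ is a homeomorphism.

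With $g_0=-\infty$ and $g_{p+1}=+\infty$, we have
$$H(X_i)=\bigcup_{j=1}^{p}\Gamma(g_j|h(A_{ij}))\ \cup\ \bigcup_{j=0}^{p}(g_j,g_{j+1})_{h(B_{ij})}.$$
This set is semilinear. $\square$

## 6. Cubulation

Let $M$ be any o-minimal expansion of an ordered group.

**Definition 6.1.** The **box** with sides $a=(a_1,\dots,a_N)$, where $a_i\in M^{>0}\cup\{\infty\}$, is $\prod_i[0,a_i]$. Here $[0,\infty]$ is read as $[0,\infty)$. An **open face** is a product whose $i$-th factor is $\{0\}$, $(0,a_i)$ or $\{a_i\}$, the last being allowed only for finite $a_i$. A **cubical set** is a union of open faces.

An open face is described by a word in $\{0,*,1\}^N$. So a cubical set is given by its sides $a$ and by a set $K$ of words, its **pattern**. We denote it by $K(a)$.

To pass from semilinear to cubical sets, we treat the parameters as extra variables. A semilinear set then becomes a fibre of a map of fans. Such a fibre is a union of faces of products of simplices, and each simplex has its usual subdivision into cubes.

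**Lemma 6.2.** *Let $X_1,\dots,X_k\subset M^n$ be semilinear. There is a semilinear homeomorphism of $M^n$ onto a closed cubical set which sends each $X_i$ onto a cubical set in the same box.*

*Proof.* There are a tuple $b\in M^s$ and rational linear forms $\ell_1,\dots,\ell_r$ in $n+s$ variables such that membership of $x$ in each $X_i$ depends only on the signs of $\ell_1(x,b),\dots,\ell_r(x,b)$. Take $\Sigma$, $T$, $v_1,\dots,v_N$ and $w_1,\dots,w_m$ as in Lemma A.2, and put $I_j=\{i:\pi(v_i)=w_j\}$.

We identify $M^{n+s}$ with $M(\Sigma)$ and $M^s$ with $M(T)$, as in the appendix. By A.2(1), the signs of the forms at $c\in M(\Sigma)$ depend only on the support of $c$. By A.2(2) and (3), the projection $\pi$ becomes $c\mapsto(\sum_{i\in I_j}c_i)_j$. If $b$ corresponds to $(t_1,\dots,t_m)$, then $M^n\times\{b\}$ corresponds to
$$E=\Big\{c\in M(\Sigma):\ \sum_{i\in I_j}c_i=t_j\ \text{ for all }j\Big\}.$$
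Each $X_i$ corresponds to a subset of $E$ defined by a condition on the support.

Define a map $\theta$ of the orthant $(M^{\ge0})^N$ to itself by
$$\theta(c)_i=\sum_{i'\in I_j}\min\{c_i,c_{i'}\}\quad\text{for } i\in I_j,$$
and $\theta(c)_i=c_i$ if $i$ lies in no $I_j$. List the coordinates in a block $I_j$ as $c_{(1)}\ge\dots\ge c_{(q)}$, and put $c_{(q+1)}=0$. Then $\theta$ keeps this order and multiplies the gap $c_{(l)}-c_{(l+1)}$ by $l$. Hence $\theta$ is a semilinear homeomorphism which preserves supports. Moreover $\max_{i\in I_j}\theta(c)_i=\sum_{i\in I_j}c_i$, so
$$\theta(E)=\Big\{c\in M(\Sigma):\ \max_{i\in I_j}c_i=t_j\ \text{ for all }j\Big\}.$$
The coordinates in blocks with $t_j=0$ vanish on this set, and we delete them. Let $a_i=t_j$ for $i\in I_j$, and let $a_i=\infty$ if $i$ lies in no block. Then $\theta(E)$ is a closed cubical set in the box with sides $a$. Every subset of it defined by a condition on the support is also cubical. $\square$

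**Theorem 6.3** (Cubulation). *Let $X$ be a definable set in an o-minimal expansion $M$ of an ordered group, and let $X_1,\dots,X_k$ be definable subsets of $X$. There is a definable homeomorphism of $X$ onto a cubical set $K(a)$ which sends each $X_i$ onto a cubical set $K_i(a)$.*

*If $X$ is bounded, or if $M$ has a pole, all the sides $a_i$ can be taken finite. If $X$ is definably compact, $K(a)$ is then a union of closed faces.*

*Proof.* If $M$ has a pole, Lemma 2.3(1) allows us to assume that $X$ is bounded. If $X$ is bounded, Lemma 2.3(2) allows us to pass to a reduct without poles. Now apply Theorem 5.1 and Lemma 6.2.

If $X$ is bounded, so is its image, by Lemma 2.2. The coordinates with infinite side vanish on a bounded cubical set, so they can be deleted. The last assertion holds because definable homeomorphisms preserve definable compactness. $\square$

**Remark 6.4.** If $M$ expands an ordered field, all sides can be rescaled to $1$, and we recover the triangulation theorem. In general the lengths are needed. In $(M,<,+)$ definable functions have rational slopes, so $[0,a]$ and $[0,b]$ are definably homeomorphic only if $a$ and $b$ lie in the same archimedean class.

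We prove no uniqueness statement. Over a field, uniqueness of triangulations is Shiota's theorem [Shiota14].

**Question 6.5.** *Suppose that two definably compact cubical sets are definably homeomorphic. Suppose also that any two of their sides which are in definable bijection have equal length. Are the two sets semilinearly homeomorphic?*

## 7. Good coverings and cohomology

Given a cubical set $K(a)$, order its open faces by $\sigma\le\tau$ if $\sigma\subset\overline\tau$. Let $\Delta(K)$ be the finite simplicial complex whose simplices are the chains of this order. It depends only on the pattern $K$.

**Theorem 7.1.** *Every definable set $X$ has a finite covering by relatively open definable subsets such that each non-empty intersection $W$ of its members is definably simply connected. If $X$ is bounded, or if $M$ has a pole, each $W$ is definably contractible. The nerve of the covering is $\Delta(K)$, with $K$ as in Theorem 6.3.*

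*Proof.* We may assume $X=K(a)$, with finite sides in the cases just named. Let $\Lambda$ consist of the zero function, the coordinates $y_i$, and the functions $a_i-y_i$ for finite $a_i$. For an open face $\sigma$, let $Z(\sigma)$ be the set of $\ell\in\Lambda$ which vanish on $\sigma$. The other members of $\Lambda$ are positive on $\sigma$, and $\sigma\le\tau$ if and only if $Z(\tau)\subset Z(\sigma)$. For $\sigma\subset X$ put
$$U_\sigma=\{y\in X:\ \ell(y)<\ell'(y)\ \text{ for all }\ell\in Z(\sigma),\ \ell'\in\Lambda\setminus Z(\sigma)\}.$$
This set is open in $X$ and contains $\sigma$. If $U_\sigma$ meets $U_\tau$, then one of $Z(\sigma)$ and $Z(\tau)$ contains the other. So only chains can have non-empty intersection.

Let $\sigma_0<\dots<\sigma_k$ be a chain in $X$. Put $W=\bigcap_jU_{\sigma_j}$ and $P=W\cap\sigma_k$. To see that $P$ is non-empty, take $\varepsilon>0$ with $2(k+1)\varepsilon\le a_i$ for all $i$, and define $y\in\sigma_k$ as follows.

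- If the $i$-th coordinate varies on $\sigma_0$, let $y_i=(k+1)\varepsilon$.
- If it has the constant value $e$ on $\sigma_{j-1}$ and varies on $\sigma_j$, place $y_i$ at distance $(k+1-j)\varepsilon$ from $e$.
- If it has the constant value $e$ on $\sigma_k$, let $y_i=e$.

Then $\ell(y)\le(k-j)\varepsilon$ for $\ell\in Z(\sigma_j)$, and $\ell(y)\ge(k+1-j)\varepsilon$ for $\ell\notin Z(\sigma_j)$. So $y\in P$. Hence the nerve is $\Delta(K)$, and $P$ is an open polyhedron.

For $r\ge0$, define $H_r(y)$ by moving each coordinate which has a constant value $e$ on $\sigma_k$ towards $e$, until its distance from $e$ is at most $r$. Let $y\in W$. All functions outside $Z(\sigma_k)$ are positive at $y$. So $H_r(y)$ lies in the same open face as $y$ for $r>0$, while $H_0(y)\in\sigma_k$. In particular $H_r(y)\in X$. The motion decreases only functions in $Z(\sigma_k)$, and these belong to every $Z(\sigma_j)$. It increases only the opposite functions $a_i-\ell$, and these belong to no $Z(\sigma_j)$. Therefore $H_r(y)\in W$.

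For large $\lambda$, let $W_\lambda$ be the set of $y\in W$ with $|y|<\lambda$. Then $(H_r)_{0\le r\le\lambda}$ is a strong deformation retraction of $W_\lambda$ onto $P\cap W_\lambda$. By Lemma 2.1 the latter is a bounded cell, so it is definably contractible [BerF07, Lemma 5.2]. Thus $W_\lambda$ is definably contractible.

If all sides are finite, then $W=W_\lambda$ for large $\lambda$. In general, any two points of $W$ and any definable loop in $W$ lie in some $W_\lambda$. So $W$ is definably simply connected. $\square$

Let $H^*(X;G)$ denote the sheaf cohomology of the space of types of $X$, with constant coefficients in an abelian group $G$.

**Corollary 7.2.** *Let $X$ be a bounded definable set, not necessarily closed. Then $H^*(X;G)\cong H^*(\Delta(K);G)$. These groups are invariant under elementary extensions and o-minimal expansions of $M$.*

*Proof.* By the homotopy axiom [EdmJP06], each $W$ has the cohomology of a point. The isomorphism follows from Leray's theorem (see [BerF07, Cor. 7.2]). In an elementary extension or an expansion, the same formulas define a covering with the same nerve and contractible intersections. The Leray isomorphism commutes with pull-back along the restriction map of types. $\square$

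## 8. Definable families

The trivialization theorem fails without a field, already for the family of intervals $[0,t]$. We show that the variation of finitely many lengths is the only obstruction.

**Theorem 8.1.** *Let $X\subset M^m\times M^n$ be definable, with definable subsets $X_1,\dots,X_k$. There is a finite partition of $M^m$ into definable sets $C$ such that over each $C$ there is a definable homeomorphism*
$$X\cap(C\times M^n)\to\{(c,y):c\in C,\ y\in K(a(c))\},\qquad(c,x)\mapsto(c,h_c(x)),$$
*with $h_c((X_i)_c)=K_i(a(c))$. The patterns $K,K_1,\dots,K_k$ depend only on $C$. Each side $a_i$ is either a continuous definable function $C\to M^{>0}$ or identically $\infty$. If all fibres of $X$ are bounded, the sides can be taken finite.*

*Proof.* Fix a formula $\phi(x,y,z)$, patterns $K,K_1,\dots,K_k$, and a choice of the infinite sides. Consider the set of $c$ such that, for some $z$ and $a$, the formula defines a homeomorphism $X_c\to K(a)$ sending each $(X_i)_c$ onto $K_i(a)$. This set is definable. By Theorem 6.3, these sets cover the parameter space in every elementary extension of $M$. If the fibres are bounded, those with finite sides suffice. By compactness, finitely many of them cover $M^m$.

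By definable choice and cell decomposition, we may take $z$ and $a$ to be continuous definable functions of $c$ on each piece of a finite partition. It remains to make $h_c$ and $h_c^{-1}$ jointly continuous. By [Dries98, Ch. 6, (2.2)], a definable subset which is relatively open in each fibre is relatively open over each piece of some finite definable partition of the base. Apply this to the strict epigraphs and hypographs of the coordinates of both maps. $\square$

**Theorem 8.2.** *Let $(Y_t)_{t>0}$ be a definable family of definably compact sets, with $Y_s\subset Y_t$ for $s\le t$. Let $A=\bigcap_tY_t$. For all sufficiently small $t$, the set $A$ is a definable strong deformation retract of $Y_t$.*

*Proof.* Restricting to $t\le t_1$, we may assume that the family is a bounded set. By Lemma 2.3(2), we may then assume that $M$ has no poles. A definable curve $y(s)\in Y_s$ has a limit at $0$, and this limit lies in $A$. Hence every definable neighbourhood of $A$ contains some $Y_s$. In particular we may assume $A\ne\emptyset$.

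Theorem 8.1 gives, over an interval $(0,\delta)$, homeomorphisms $h_t\colon Y_t\to K(a(t))$ with $h_t(A)=L(a(t))$. The sides are finite, both cubical sets are closed, and we may assume there is at least one side. By monotonicity and Lemma 2.2, each $a_i$ is monotone near $0$ and has a finite limit there. After shrinking $\delta$, we therefore have
$$a_i(s)\le2a_i(t)\qquad(0<s\le t<\delta).\tag{8.1}$$
Let $\eta(t)=\frac14\min_ia_i(t)$. Shrinking $\delta$ again, either $\eta(t)\ge t$ for all $t<\delta$, or $\eta$ is strictly increasing with limit $0$ at $0$.

Fix $t<\delta$ and write $\eta_0=\eta(t)$. There is a continuous definable $\psi\colon M^{\ge0}\to[0,t]$ with $\psi(0)=0$ and $\psi(r)=t$ for $r\ge\eta_0$. Take $\psi(r)=\min\{r,t\}$ in the first case, and $\psi(r)=\eta^{-1}(\min\{r,\eta_0\})$ in the second. Identify $Y=Y_t$ with $K(a(t))$, and let $\rho(y)=\operatorname{dist}(y,A)$ in these coordinates.

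**Claim 1.** *There is a continuous definable $D\colon Y\times(0,t]\to Y$ with $D(y,t)=y$, $D(y,s)\in Y_s$, and $D(A\times(0,t])\subset A$.*

Map the box with sides $a(t)$ to the box with sides $a(s)$ by
$$y_i\mapsto\min\big\{a_i(s),\ \max\{y_i,\ a_i(s)-2(a_i(t)-y_i)\}\big\}.$$
This is the identity for $s=t$. By (8.1) it sends $0$ to $0$ and $a_i(t)$ to $a_i(s)$, so it maps each face into the closure of the corresponding face. Thus it maps $K(a(t))$ into $K(a(s))$ and $L(a(t))$ into $L(a(s))$. Compose with $h_s^{-1}$.

**Claim 2.** *There is a homotopy $G\colon Y\times[0,\eta_0]\to Y$, starting at the identity and fixing $A$, such that $G(y,\eta_0)\in A$ whenever $\rho(y)\le\eta_0$.*

Put $u=\min\{r,\rho(y)\}$. Let the $i$-th coordinate of $G(y,r)$ be
$$\max\big\{2y_i-a_i(t)+2u,\ \min\{y_i,\ 2y_i-2u\}\big\},$$
truncated to $[0,a_i(t)]$. For $u=0$ this equals $y_i$. Since $4u\le a_i(t)$, it equals $0$ when $y_i\le u$, and $a_i(t)$ when $y_i\ge a_i(t)-u$. So $G(y,r)$ lies in the closure of the face of every point of the box within distance $u$ of $y$. Taking the point $y$ itself gives $G(y,r)\in Y$. If $\rho(y)\le r$, taking a nearest point of $A$ gives $G(y,r)\in A$. The claim follows.

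Choose $s_0\in(0,t)$ such that $\rho<\eta_0$ on $Y_{s_0}$. For $0\le r\le t$ define
$$H(y,r)=D\Big(G(y,\eta_0),\ \max\big\{s_0,\ t-\min\{r,\psi(\rho(y))\}\big\}\Big).$$
This homotopy starts at $G(\cdot,\eta_0)$ and fixes $A$. If $\rho(y)\ge\eta_0$, then $H(y,t)\in Y_{s_0}$. If $\rho(y)\le\eta_0$, then $H(y,t)\in A$. In both cases $\rho(H(y,t))<\eta_0$. Performing $G$, then $H$, and then $G$ again gives a strong deformation retraction of $Y$ onto $A$. $\square$

**Remark 8.3.** Theorem 8.2 answers [BerF07, Question 10.8]. By the homotopy axiom, the restriction map from the cohomology of $Y_t$ to that of $A$ is an isomorphism for small $t$. This answers [BerF07, Question 10.9] for constant coefficients. Some restriction on the coefficients is necessary. For $Y_t=[0,t]$ and the direct sum $\mathcal F$ of the skyscraper sheaves $\mathbb Z$ at all points $s>0$, we have $H^0(A;\mathcal F)=0\ne H^0(Y_t;\mathcal F)$.

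## Appendix A. Simplicial fans

A **fan** in $\mathbb Q^m$ is a finite set of rational polyhedral cones containing no line, closed under taking faces, in which any two cones meet in a common face. All our fans cover $\mathbb Q^m$. The one-dimensional cones are the **rays**. A fan is **simplicial** if the rays of each cone are linearly independent.

**Fact A.1** ([CoxLS11, Prop. 11.1.7]). *Every fan has a simplicial refinement with the same rays.*

Let $\Sigma$ be a simplicial fan, with chosen generators $v_1,\dots,v_N\in\mathbb Q^m$ of its rays. Put
$$M(\Sigma)=\{c\in(M^{\ge0})^N:\ \text{the } v_i \text{ with } c_i>0 \text{ span a cone of }\Sigma\}.$$
The map $c\mapsto\sum_ic_iv_i$ is a semilinear homeomorphism $M(\Sigma)\to M^m$. Indeed this is a first-order statement which holds in $(\mathbb Q,<,+)$, and the theory of non-trivial divisible ordered abelian groups is complete.

The following construction is standard in toric geometry (cf. [AbrK00]).

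**Lemma A.2.** *Let $\ell_1,\dots,\ell_r$ be linear forms on $\mathbb Q^{n+s}$, and let $\pi\colon\mathbb Q^{n+s}\to\mathbb Q^s$ be the projection. There are simplicial fans $\Sigma$ in $\mathbb Q^{n+s}$ and $T$ in $\mathbb Q^s$, with ray generators $v_i$ and $w_j$, such that:*

1. *each form is non-negative or non-positive on each cone of $\Sigma$;*
2. *$\pi$ maps each cone of $\Sigma$ into a cone of $T$;*
3. *each $\pi(v_i)$ is either $0$ or one of the $w_j$.*

*Proof.* Let $\Sigma_0$ be the fan cut out by the given forms and the coordinate hyperplanes. Each $\pi(\sigma)$, for $\sigma\in\Sigma_0$, is an intersection of finitely many half-spaces. Cut $\mathbb Q^s$ by their boundaries and by the coordinate hyperplanes, and let $T$ be a simplicial refinement of the resulting fan. Then each $\pi(\sigma)$ is a union of cones of $T$.

The cones $\sigma\cap\pi^{-1}(\tau)$, for $\sigma\in\Sigma_0$ and $\tau\in T$, form a fan $\Sigma_1$. The image of such a cone is $\pi(\sigma)\cap\tau$, which is a union of cones of $T$. Hence each ray of $\Sigma_1$ maps onto $\{0\}$ or onto a ray of $T$. Let $\Sigma$ be a simplicial refinement of $\Sigma_1$ with the same rays, and rescale its generators so that point 3 holds. $\square$
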